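\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp stability conditions for non-linear Hawkes processes\\ with signed sums of Erlang kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Non-linear Hawkes processes whose memory kernel is a signed sum of Erlang kernels are studied through the Markovian cascade of Duarte, L\"ocherbach and Ost. The cascade is shown to be exponentially ergodic, in total variation weighted by $1+|x|$, if and only if the associated deterministic Volterra equations have no non-zero bounded solution on the negative half-line. The rate may be any bounded or Lipschitz function which is bounded away from zero near the origin, and the jump heights may have any integrable law. For rectified linear rates and a class of kernels containing all sums of two exponentials, the condition says that the Laplace transform of the kernel is less than one on $[0,\infty)$. It is then also necessary for the existence of a stationary version with finite intensity. For general kernels it is not: we construct an open set of kernels for which the process is geometrically ergodic although its fluid limit has exponentially growing solutions.
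\end{abstract}

\section{Introduction}

The processes of \cite{hawkes} are a standard model for events which influence the occurrence of later events, such as earthquakes, market orders or the spikes of a neuron. In the non-linear version, a counting process $N$ has intensity
\begin{equation}\label{eq:intensity}
\lambda_t=f\Big(\int_{]-\infty,t[}h(t-s)\,dN_s\Big),
\end{equation}
with a rate function $f:\R\to\R_+$ and a memory kernel $h:\R_+\to\R$ whose negative values describe inhibition. \cite{bm} proved stability when $\|f\|_{Lip}\int|h|<1$. For non-decreasing rates, $|h|$ can be replaced by its positive part. We refer to \cite{cgmt} for rectified linear rates and compactly supported kernels, and to \cite{raad}, who also obtains exponential moments of the coupling time. \cite{rv} replace the Lipschitz condition by a growth condition. None of these conditions allows inhibition to compensate for excitation. Such compensation was established by \cite{rl} in a model with two populations, and by \cite{cmm1,cmm2} in discrete time with memory of length two or three. The last paper records that finding necessary and sufficient conditions is an open problem.

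The present paper deals with kernels of the form
\begin{equation}\label{eq:erlang}
h(t)=\sum_{i=1}^L c_ie^{-\alpha_it}\frac{t^{n_i}}{n_i!},\qquad c_i\in\R,\quad \alpha_i>0,\quad n_i\in\N .
\end{equation}
\cite{dlo} represent the corresponding Hawkes process by a piecewise deterministic Markov process $X$, the \emph{Markovian cascade}, in which the heights $c_i$ may be drawn at random at each jump. Their Theorem 2 states that $X$ is positive Harris recurrent, with a coupling time having all polynomial moments. It assumes that the heights are independent, that $\inf f>0$, and that $f$ is either bounded or satisfies
\begin{equation}\label{eq:dlo}
\|f\|_{Lip}\sum_{i=1}^L\frac{E|c_i|}{\alpha^{n_i+1}}<1,\qquad \alpha=\min_i\alpha_i .
\end{equation}
\cite{clinet} obtained geometric ergodicity for marked processes with such kernels, again under a sub-criticality condition and a lower bound on the rate.

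We replace \eqref{eq:dlo} by a condition which is both necessary and sufficient. Let $\phi$ range over the limits of $f(r\,\cdot)/r$ as $r\to\infty$. Theorem \ref{thm:main} shows that $X$ is exponentially ergodic in total variation weighted by $1+|x|$ if and only if none of the equations
\[
u(t)=\int_0^\infty h(s)\,\phi(u(t-s))\,ds,\qquad t\le0,
\]
has a non-zero bounded solution. The heights need not be independent, and $f$ may vanish outside a neighbourhood of the origin. In particular the rectified linear rate $f(u)=(\mu+u)^+$, $\mu>0$, is covered.

We then make the condition explicit. It follows from an inequality on a cosine transform, which contains \eqref{eq:dlo} as well as the conditions on $\int|h|$ and $\int h^+$ (Proposition \ref{prop:freq}). For rectified linear rates and a large class of kernels it is equivalent to
\[
\int_0^\infty e^{-st}h(t)\,dt<1\quad\text{for all real }s\ge0,
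\]
and when this fails there is no stationary version with finite intensity (Theorem \ref{thm:relu}). This solves the problem of necessary and sufficient conditions for that class.

It is natural to expect that, apart from critical cases, the same Volterra condition decides positive recurrence for every kernel. Theorem \ref{thm:counter} disproves this. There is an open set of sums of exponentials for which the deterministic dynamics has exponentially growing solutions, while $X$ is geometrically ergodic with a finite moment of any prescribed order. We do not characterise positive recurrence alone for all kernels.

Deducing ergodicity from the stability of a fluid limit is a classical method, see \cite{ct} and \cite{dai}. For queueing networks the converse is known to fail, by an example of \cite{bramson}. The closest result for Hawkes processes is due to \cite{bk}. For multivariate processes with rectified linear rates and a common exponential kernel, they show that global attractivity of the fluid equation yields an invariant probability. They prove the converse for a special family of interaction matrices, and conclude that stationarity is undecidable in that model. They do not treat uniqueness or convergence to equilibrium.

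Section \ref{sec:model} introduces the cascade. Section \ref{sec:long} contains the main theorem, and Section \ref{sec:explicit} the explicit conditions. Examples and the statement of Theorem \ref{thm:counter} are given in Section \ref{sec:examples}. That theorem is proved in Appendix \ref{app}.

\section{The model and preliminary remarks}\label{sec:model}

We write $u^\pm=\max(\pm u,0)$. The letters $C$ and $c$ denote positive constants which may change from line to line.

Let $\kappa=L+\sum_in_i$ and index the coordinates of $x\in\R^\kappa$ as $x^{(i,k)}$, $1\le i\le L$, $0\le k\le n_i$. Define a matrix $A$, a linear form $\ell$ and a random vector $\xi$ by
\[
(Ax)^{(i,k)}=-\alpha_ix^{(i,k)}+x^{(i,k+1)},\qquad \ell x=\sum_{i=1}^Lx^{(i,0)},\qquad \xi=\sum_{i=1}^Lc_ie_{(i,n_i)} .
\]
Here $x^{(i,n_i+1)}=0$, the $e_{(i,k)}$ are the basis vectors, and $(c_1,\dots,c_L)$ has a law $G$ on $\R^L$. The Markovian cascade is the process $X$ with generator
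\begin{equation}\label{eq:gen}
\mathcal Lg(x)=\langle Ax,\nabla g(x)\rangle+f(\ell x)\,E\big[g(x+\xi)-g(x)\big].
\end{equation}
We denote its semigroup by $(P_t)$, its jump times by $T_n$, their counting process by $N$, and its jumps by $\xi_n$. Put $m=E\xi$ and
\[
h(t)=\ell e^{tA}m .
\]
For deterministic heights this is the kernel \eqref{eq:erlang}, and $N$ is the Hawkes process \eqref{eq:intensity} whose past is summarised by $X_0$. In general $h$ is the mean kernel. The next two assumptions are in force throughout.

\begin{assumption}\label{ass:f}
The function $f:\R\to\R_+$ is Borel and $|f(u)-f(v)|\le C_f(1+|u-v|)$ for all $u,v$.
\end{assumption}

\begin{assumption}\label{ass:G}
$0<E|\xi|<\infty$.
\end{assumption}

Assumption \ref{ass:f} holds for all bounded Borel and all Lipschitz rates. With
\[
I_t=\int_0^tf(\ell X_s)\,ds,\qquad M_t=\sum_{T_n\le t}\xi_n-mI_t,\qquad M_T^*=\sup_{t\le T}|M_t|,
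\]
we have
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t\big(AX_s+mf(\ell X_s)\big)\,ds+M_t .
\end{equation}

\begin{lemma}\label{lem:basic}
The process does not explode, $M$ is a martingale, and for each $T>0$
\[
E_x\Big[I_T+\sup_{t\le T}|X_t|\Big]\le C_T(1+|x|),\qquad E_xM_T^*=o(|x|)\quad\text{as }|x|\to\infty .
\]
If $E|\xi|^2<\infty$, then $E_x(M_T^*)^2\le C_T(1+|x|)$. If $\xi$ is bounded, then $E_x|X_1|^k\le C_k(1+|x|)^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $|X_t|\le C|x|+C\sum_{T_n\le t}|\xi_n|$ and $f(\ell x)\le C(1+|x|)$. Stopping at $T_n$ and applying Gronwall's inequality gives $E_xN_T=E_xI_T\le C_T(1+|x|)$, and with it the first three assertions. Splitting the jumps according to whether $|\xi_n|\le K$, and using Doob's inequality for the small ones, we get
\[
E_xM_T^*\le2K(E_xI_T)^{1/2}+2E\big[|\xi|;|\xi|>K\big]\,E_xI_T .
\]
As $K$ is arbitrary, $E_xM_T^*=o(|x|)$. The second moment bound is Doob's inequality. The last bound follows from $\mathcal Lg\le C_kg$ for $g(x)=(1+|x|^2)^{k/2}$.
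\end{proof}

Since $X_t=e^{tA}X_0+\sum_{T_n\le t}e^{(t-T_n)A}\xi_n$, an invariant probability has a finite first moment exactly when the stationary process has finite mean intensity.

\subsection{Some comments on the state space}

Let $H$ be the smallest $A$-invariant subspace containing the support of $\xi$. It contains every initial condition generated by a past of the Hawkes process, and $X$ never leaves it. It is therefore the natural state space.

The left eigenvectors of $A$ are the linear combinations of coordinates $x^{(i,n_i)}$ having the same rate $\alpha_i$. Hence $H=\R^\kappa$ if and only if, for each $\alpha$, no non-trivial linear combination of $\{c_i:\alpha_i=\alpha\}$ vanishes almost surely. This holds when the rates are distinct and no $c_i$ is almost surely zero. If $H\ne\R^\kappa$, then both $H$ and its complement are invariant, so $X$ cannot be Harris recurrent on $\R^\kappa$. An example is $L=2$, $\alpha_1=\alpha_2$, $c_1=c_2=1$. Theorem 2 of \cite{dlo} should be read with this proviso.

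For recurrence we shall need one more assumption.

\begin{assumption}\label{ass:pos}
The function $f$ is bounded below by a positive constant on some neighbourhood of $0$.
\end{assumption}

For Lipschitz $f$ this means $f(0)>0$, which is necessary for Harris recurrence. Indeed, if $f(0)=0$, the origin is absorbing, while from any other point there is a positive probability of never jumping.

\begin{remark}\label{rem:general}
Lemma \ref{lem:basic} and Section \ref{sec:long} use only that the eigenvalues of $A$ have negative real parts. They apply to any triple $(A,\ell,\xi)$ with this property, and in particular to the restriction of the cascade to $H$.
\end{remark}

\section{Long-time behaviour of the Markovian cascade}\label{sec:long}

For $r>0$ put $f_r(u)=f(ru)/r$. Let $\cF$ be the set of limit points of $f_r$ as $r\to\infty$, for locally uniform convergence. We have $|f_r(u)-f_r(v)|\le C_f(1/r+|u-v|)$ and $f_r(0)\to0$. Hence $f_r$ converges along a subsequence of any sequence $r_n\to\infty$. The set $\cF$ is compact and invariant under $\phi\mapsto\phi_r$, and its elements are non-negative $C_f$-Lipschitz functions vanishing at $0$. For bounded $f$ it is $\{0\}$, and for $f(u)=(\mu+u)^+$ it consists of the function $u^+$. Our stability condition is the following.
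\begin{equation}\label{C1}\tag{C1}
\begin{gathered}
\text{For every $\phi\in\cF$, the only bounded Borel solution of}\\
u(t)=\int_0^\infty h(s)\,\phi(u(t-s))\,ds,\quad t\le0,\qquad\text{is }u=0 .
\end{gathered}
\end{equation}

\subsection{A Foster--Lyapunov condition}

For $\phi\in\cF$ let $\Phi^\phi_t$ be the flow of the \emph{fluid equation}
\begin{equation}\label{eq:fluid}
\dot y=Ay+m\,\phi(\ell y).
\end{equation}

\begin{proposition}\label{prop:drift}
The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{C1} holds.
\item[(b)] There are $C,\gamma>0$ with $|\Phi_t^\phi(y)|\le Ce^{-\gamma t}|y|$ for all $\phi\in\cF$, $y$ and $t\ge0$.
\item[(c)] There are $C,\gamma>0$ with $E_x|X_t|\le C(1+e^{-\gamma t}|x|)$ for all $x$ and $t\ge0$.
\end{enumerate}
If they hold and $|\xi|$ has an exponential moment, then $\sup_nE_0e^{\varepsilon|X_{nT}|}<\infty$ for some $\varepsilon,T>0$.
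\end{proposition}

\begin{proof}
By variation of constants, the formulas
\begin{equation}\label{eq:corr}
u=\ell y,\qquad y(t)=\int_0^\infty e^{sA}m\,\phi(u(t-s))\,ds
\end{equation}
define a bijection between the bounded solutions of \eqref{eq:fluid} on $]-\infty,0]$ and those of the equation in \eqref{C1}. Under (b) such a solution $y$ vanishes, so (b) implies (a).

Assume (a). We claim that for some $T_0$ every solution of \eqref{eq:fluid}, for every $\phi\in\cF$, satisfies
\[
|y(T_0)|\le\tfrac12\max_{[0,T_0]}|y| .
\]
Otherwise, after translating and rescaling, there are $\phi^n\in\cF$ and corresponding solutions $y_n$ on $[-n,0]$ with $\max|y_n|=1$ and $|y_n(0)|>1/2$. By compactness of $\cF$ and the Arzel\`a--Ascoli theorem, a subsequence converges to a non-zero bounded solution on $]-\infty,0]$. This contradicts (a). Now let $a_k$ be the maximum of $|y|$ on $[kT_0,(k+1)T_0]$. The claim gives $a_{k+1}\le\frac12\max(a_k,a_{k+1})$, so $a_{k+1}\le a_k/2$. Since $a_0\le C|y(0)|$, (b) follows.

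Next let $X_0=ry$ with $|y|=1$. By \eqref{eq:sde}, Assumption \ref{ass:f} and Gronwall's inequality, for every $\phi\in\cF$,
\begin{equation}\label{eq:approx}
\sup_{t\le T}|X_t-r\Phi_t^\phi(y)|\le C_T\Big(1+M_T^*+r\sup_{|u|\le C_T}|f_r(u)-\phi(u)|\Big).
\end{equation}
If (c) holds, divide by $r$ and let $r\to\infty$ along a sequence for which $f_r\to\phi$. Lemma \ref{lem:basic} then gives (b).

If (b) holds, fix $T$ with $Ce^{-\gamma T}\le1/4$. The distance from $f_r$ to $\cF$ tends to $0$, so \eqref{eq:approx} yields
\begin{equation}\label{eq:path}
|X_T|\le\tfrac12|X_0|+C(1+M_T^*)
\end{equation}
for large $|X_0|$. For bounded $|X_0|$ the same bound follows directly from \eqref{eq:sde}. By Lemma \ref{lem:basic}, $E_x|X_T|\le\frac34|x|+C$, and iterating gives (c).

Finally, suppose that $|\xi|$ has an exponential moment. For all small $\theta>0$ and every coordinate $M^j$ of $M$, the processes $\exp(\pm\theta M_t^j-C\theta^2I_t)$ are supermartingales, with $C$ independent of $\theta$. Thus
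\[
Z=\max_{j,\pm}\,\sup_{t\le T}\,(\pm M_t^j-C\theta I_t)
\]
satisfies $P_x(Z>v)\le2\kappa e^{-\theta v}$. Moreover $M_T^*\le C(\theta I_T+Z)$, and $I_T\le C(1+|x|+M_T^*)$ by \eqref{eq:sde}. For $\theta$ small, \eqref{eq:path} therefore gives $|X_T|\le\frac34|x|+C(1+Z)$. For small $\varepsilon$ we obtain
\[
E_xe^{\varepsilon|X_T|}\le Ce^{3\varepsilon|x|/4}\le\tfrac12e^{\varepsilon|x|}+C',
\]
and it remains to iterate.
\end{proof}

\subsection{Harris recurrence and exponential ergodicity}

Recall that $X$ is positive Harris recurrent if it has an invariant probability $\pi$ such that, from every starting point, each set of positive $\pi$-measure is almost surely visited at arbitrarily large times. For a signed measure $\nu$ and a function $W\ge1$ we write $\|\nu\|_W=\sup_{|g|\le W}|\nu(g)|$. The case $W=1$ is denoted by $\|\nu\|_{TV}$. Let $V(x)=1+|x|$.

\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass:pos}, and consider $X$ on the state space $H$.

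1. Condition \eqref{C1} holds if and only if $X$ is positive Harris recurrent, its invariant probability satisfies $\pi(V)<\infty$, and there are $C,\gamma>0$ such that
\begin{equation}\label{eq:ergodic}
\|P_t(x,\cdot)-\pi\|_V\le C\,V(x)\,e^{-\gamma t},\qquad x\in H,\ t\ge0 .
\end{equation}

2. In that case, the process started at $x$ and the stationary process can be coupled so that they agree after a time $\tau_c$ with $P(\tau_c>t)\le CV(x)e^{-\gamma t}$. If $|\xi|$ has an exponential moment, then so has $\pi$.
\end{thm}

\begin{remark}
The norm $\|\cdot\|_V$ dominates the Wasserstein distance $W_1$, so \eqref{eq:ergodic} also holds for $W_1$. Conversely, that bound for $W_1$ implies (c) of Proposition \ref{prop:drift}. It is therefore equivalent to \eqref{C1} as well.
\end{remark}

The proof rests on a Doeblin bound. As in \cite{dlo} and \cite{benaim}, a density is produced by a change of variables in the jump times. Since $f$ may vanish, we place the jumps so far apart that each of them occurs near the origin. Analyticity takes the place of the Vandermonde determinant used by \cite{dlo}.

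\begin{proposition}\label{prop:doeblin}
Suppose Assumption \ref{ass:pos}. There is a probability $\nu$ on $H$ such that, for every bounded $K\subset H$ and every sufficiently large $T$, there is $\beta>0$ with $P_T(x,\cdot)\ge\beta\nu$ for all $x\in K$.
\end{proposition}

\begin{proof}
Let $d=\dim H$. The vectors $e^{sA}v$, with $s\in\R$ and $v$ in the support of $\xi$, span $H$, and $A$ is invertible on $H$. Hence there are $v_1,\dots,v_d$ in the support, not necessarily distinct, for which the analytic function
\[
J(s)={\det}_H\big(Ae^{s_1A}v_1,\dots,Ae^{s_dA}v_d\big),\qquad s\in\R^d,
\]
is not identically zero. Choose $r,f_0>0$ with $f(\ell x)\ge f_0$ for $|x|\le r$. Then choose $\Delta$ so large that
\[
d\,(1+\max_k|v_k|)\sup_{t\ge\Delta}\|e^{tA}\|\le r/2 .
\]
By analyticity, $J(s^*)\ne0$ at some point $s^*$ of the open set $\{s_d>0,\ s_k-s_{k+1}>\Delta\text{ for }k<d\}$.

By the inverse function theorem with parameters, there are a bounded neighbourhood $O$ of $s^*$ in this set, an open ball $B\subset H$ and $\varepsilon\in\,]0,1[$ with the following property. For $y,w_1,\dots,w_d\in H$ with $|y|\le\varepsilon$ and $|w_k-v_k|\le\varepsilon$, the map
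\[
\gamma_{y,w}(s)=y+\sum_{k=1}^de^{s_kA}w_k
\]
sends an open subset of $O$ diffeomorphically onto $B$, with uniformly bounded Jacobian.

Take $T>\sup_Os_1$ so large that $|e^{tA}x|\le\min(\varepsilon,r/2)$ for all $x\in K$ and $t\ge T-\sup_Os_1$. Consider the paths from $x\in K$ having exactly $d$ jumps, at times $T-s_k$ with $s\in O$, and with sizes $w_k$ as above. They are uniformly bounded, they have norm at most $r$ just before each jump, and they end at $\gamma_{e^{TA}x,w}(s)$. Their density with respect to $ds$ and the law of $d$ independent copies of $\xi$ is at least $f_0^de^{-CT}$. The set of admissible $w$ has positive probability. Changing variables from $s$ to $\gamma_{e^{TA}x,w}(s)$ proves the claim, with $\nu$ uniform on $B$.
\end{proof}

\begin{corollary}\label{cor:harris}
Suppose Assumption \ref{ass:pos}. Let $W:H\to[1,\infty[$ be measurable with bounded sublevel sets, and suppose that $P_nW\le C(1+e^{-\gamma n}W)$ for all $n\in\N$ and some $\gamma>0$. Then $X$ is positive Harris recurrent on $H$, $\pi(W)<\infty$, and $\|P_n(x,\cdot)-\pi\|_W\le C'W(x)e^{-\gamma'n}$ for some $C',\gamma'>0$.
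\end{corollary}

\begin{proof}
We use Harris' theorem in the form given by \citet[Theorem 1.2]{hm}. Suppose that a Markov kernel $P$ satisfies $PW\le W/2+C$, and that $P(x,\cdot)\ge\beta\nu$ on $\{W\le R\}$ for some $R>4C$. Then $P$ has a unique invariant probability $\pi$, $\pi(W)<\infty$, and $\|P^n(x,\cdot)-\pi\|_W/W(x)$ tends to $0$ exponentially fast, uniformly in $x$.

By Proposition \ref{prop:doeblin}, this applies to $P_T$ for a large integer $T$. The measure $\pi P_t$ is invariant for $P_T$, so it equals $\pi$. The estimate extends to all integer times because $P_nW\le2CW$. If $\pi(B)>0$, then $P_x(X_n\in B\text{ infinitely often})\ge\pi(B)$ for every $x$. By L\'evy's zero--one law this probability equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under \eqref{C1}, Proposition \ref{prop:drift} allows us to apply Corollary \ref{cor:harris} with $W=V$. Since $P_tV\le CV$, we obtain \eqref{eq:ergodic} for all real $t$. Conversely, \eqref{eq:ergodic} gives $E_x|X_t|\le\pi(V)+CV(x)e^{-\gamma t}$ on $H$. Proposition \ref{prop:drift}, applied on $H$, then gives \eqref{C1}.

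By \cite{goldstein}, two random sequences can be coupled so that, for every $n$, the probability that they differ at some index $k\ge n$ is half the total variation norm of the difference of their laws from index $n$ on. Apply this to the sequences of path segments $(X_{n+t})_{0\le t\le1}$. We get $P(\tau_c>n)\le\|P_n(x,\cdot)-\pi\|_{TV}$. The exponential moment of $\pi$ follows from the last assertion of Proposition \ref{prop:drift} and Fatou's lemma.
\end{proof}

\section{Explicit stability conditions}\label{sec:explicit}

\subsection{A condition on the cosine transform}

Put $a_\pm=\limsup_{u\to\pm\infty}f(u)/|u|$. The next result combines the energy argument behind the circle criterion of control theory \citep{zames} with the positivity of the intensity.

\begin{proposition}\label{prop:freq}
Let $k:\R_+\to\R$ satisfy $\int_0^\infty(1+t)|k(t)|\,dt<\infty$. Suppose that $k\ge a_+h$ if $a_+>0$, that $k\ge-a_-h$ if $a_->0$, and that
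\[
\theta:=\sup_{\omega\in\R}\int_0^\infty k(t)\cos(\omega t)\,dt<1 .
\]
Then \eqref{C1} holds.
\end{proposition}

\begin{proof}
Let $u$ be a bounded solution and $\lambda=\phi(u)$, so that $u=h*\lambda$. We have $0\le\phi(u)\le a_+u^++a_-u^-$. Hence $\lambda\le k*\lambda$ wherever $\lambda>0$, and $\lambda^2\le\lambda\,(k*\lambda)$ everywhere. Let $\lambda_T=\lambda1_{[-T,0]}$. Integrating over $[-T,0]$ and using Plancherel's identity, we get
\[
\|\lambda_T\|_2^2\le\theta\|\lambda_T\|_2^2+\|\lambda\|_\infty\,\sup_{s\le-T}\lambda(s)\int_0^\infty t|k(t)|\,dt .
\]
Thus $\lambda\in L^2$. As $h\in L^2$, it follows that $u(s)$ and $\lambda(s)$ tend to $0$ as $s\to-\infty$. Letting $T\to\infty$ in the same inequality gives $\lambda=0$ almost everywhere, so $u=0$.
\end{proof}

\begin{remark}
The choice $k=a_+h^++a_-h^-$ shows that $a_+\int h^++a_-\int h^-<1$ is sufficient. This covers bounded rates, condition \eqref{eq:dlo}, the condition of \cite{bm} and, for non-decreasing $f$, the condition $\|f\|_{Lip}\int h^+<1$. For non-decreasing $f$ we have $a_-=0$, so $k$ may take negative values. This is how inhibition enters.
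\end{remark}

\subsection{Rectified linear rates}

\begin{assumption}\label{ass:relu}
Assumption \ref{ass:pos} holds, and $0\le f(u)-u^+\le C$ for all $u$.
\end{assumption}

Examples are $(\mu+u)^+$ and $\mu+u^+$ with $\mu>0$, and $\log(1+e^u)$. Other slopes can be absorbed into the heights. Write $\hat h(s)=\int_0^\infty e^{-st}h(t)\,dt=\ell(s-A)^{-1}m$, and consider the two conditions
\begin{gather}
\hat h(s)<1\quad\text{for all real }s\ge0,\label{C2}\tag{C2}\\
h''+(\beta_1+\beta_2)h'+\beta_1\beta_2h\le0\ \text{ on }\R_+,\quad\text{for some }\beta_1,\beta_2\in\R.\label{C3}\tag{C3}
\end{gather}

\begin{thm}\label{thm:relu}
Suppose Assumption \ref{ass:relu}.

1. If \eqref{C2} fails, then $X$ has no invariant probability with finite first moment.

2. If $\hat h(s)\ge1$ for some $s>0$ and $E|\xi|^2<\infty$, then $P_x(|X_t|\to\infty)>0$ for some $x\in H$.

3. If \eqref{C3} holds, then \eqref{C2} implies \eqref{C1}. For such kernels, therefore, \eqref{C2} is equivalent both to the existence of an invariant probability with finite mean intensity and to the exponential ergodicity \eqref{eq:ergodic}.
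\end{thm}

\begin{remark}\label{rem:class}
Let $h(t)=\sum_ic_ie^{-\alpha_it}$ with $\alpha_1<\dots<\alpha_L$, and suppose that the indices $i$ with $c_i>0$ are consecutive. The left side of \eqref{C3} equals $\sum_ic_i(\beta_1-\alpha_i)(\beta_2-\alpha_i)e^{-\alpha_it}$. So \eqref{C3} holds if we take for $\beta_1,\beta_2$ the smallest and largest rates carrying a positive coefficient, or $\beta_1=\beta_2=0$ if there is none. This includes fast excitation with slow inhibition, slow excitation with fast inhibition, and every sum of two exponentials.

Under \eqref{C3}, for square integrable heights, Theorem \ref{thm:relu} decides positive Harris recurrence itself except in the boundary case where $\hat h(0)=1$ and $\hat h<1$ on $]0,\infty[$. There we do not exclude an invariant probability with infinite mean.
\end{remark}

\begin{proof}
Let $B=A+m\ell$. Since $\det(z-B)=\det(z-A)(1-\hat h(z))$, the eigenvalues of $B$ with $\re z\ge0$ are the solutions of $\hat h(z)=1$ in that half-plane. Let $\nu$ be the convolution of the measures
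\[
\delta_0+e^{-\sigma\pi/\omega}\delta_{\pi/\omega}
\]
over all eigenvalues $\sigma+\ii\omega$ of $B$ with $\omega>0$, counted with multiplicity ($\nu=\delta_0$ if there is none). It is a positive measure on some interval $[0,t_*]$, with $\nu(\{0\})=1$. The function $\int e^{rz}\nu(dr)$ vanishes at each non-real eigenvalue, to at least its multiplicity. Hence
\begin{equation}\label{eq:kill}
\int e^{rB}\nu(dr)=0\quad\text{on the generalised eigenspaces of the non-real eigenvalues of }B .
\end{equation}
This is a form of the classical principle that a linear equation without real characteristic roots has no positive solution, see \cite{gl}.

\emph{Item 1.} As $\hat h(s)\to0$ at infinity, there is a largest real $s\ge0$ with $\hat h(s)=1$. The linear form $w(x)=\ell(s-A)^{-1}x$ satisfies $w(m)=1$ and $w(Ax)=sw(x)-\ell x$. Put $g(u)=f(u)-u$. This function is non-negative, and bounded away from zero near $0$. By \eqref{eq:sde},
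\begin{equation}\label{eq:submart}
e^{-st}w(X_t)-\int_0^te^{-sr}g(\ell X_r)\,dr\quad\text{is a martingale.}
\end{equation}
Let $\pi$ be invariant with finite first moment. It charges every neighbourhood of $0$, because long periods without jumps have positive probability. If $s=0$, then \eqref{eq:submart} gives $\int g(\ell x)\pi(dx)=0$, which is impossible. If $s>0$, then $e^{-st}w(X_t)^+$ is a submartingale, so $e^{-s}\pi(w^+)\ge\pi(w^+)$ and $\pi(w^+)=0$. But \eqref{eq:submart} gives $E_xw(X_1)\ge e^sw(x)+c>0$ for all $x$ near $0$. Hence $\pi(w^+)>0$, a contradiction.

\emph{Item 2.} Now $s>0$, and $s$ is the largest real eigenvalue of $B$. Let $y$ solve the fluid equation with $y(0)=x$. Put $u=\ell y$ and $J=\int_0^Tu^-dt$, where $T>t_*$. The equation reads $\dot y=By+mu^-$, and $\frac d{dt}w(y)=sw(y)+u^-$. Therefore
\begin{equation}\label{eq:wgrow}
w(y(t))\ge e^{st}w(x),\qquad w(y(T))\ge e^{sT}w(x)+J,
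\end{equation}
and $|u(t)-\ell e^{tB}x|\le C_TJ$ on $[0,T]$. Using \eqref{eq:kill} and $u^+=u+u^-$, we get for $t\le T-t_*$
\[
u^+(t)\le\int u^+(t+r)\,\nu(dr)\le Ce^{1.1st}|x|+C_TJ+\int u^-(t+r)\,\nu(dr).
\]
Also $|y(T)|\le C|y(T-t_*)|\le C\big(|x|+\int_0^{T-t_*}u^+dt\big)$. Consequently
\[
|y(T)|\le Ce^{1.1sT}|x|+C_TJ,
\]
with $C$ independent of $T$. Fix $T$ so that $e^{sT}\ge4$ and $Ce^{1.1sT}\le\frac14e^{1.5sT}$.

Suppose that $R=w(x)$ is large and $|x|\le R^{3/2}$. By \eqref{eq:wgrow}, $w(y(T))\ge4R$ and $|y(T)|\le\frac12w(y(T))^{3/2}$. Since $f-u^+$ is bounded, $\sup_{t\le T}|X_t-y(t)|\le C_T(1+M_T^*)$. By Lemma \ref{lem:basic}, this is at most $R^{0.9}$ with probability at least $1-C_TR^{-0.3}$. On that event,
\[
\inf_{t\le T}w(X_t)\ge R/2,\qquad w(X_T)\ge2R,\qquad |X_T|\le w(X_T)^{3/2}.
\]
Start from $x=Rm$ and iterate. The failure probabilities add up to at most $C_T\sum_n(2^nR)^{-0.3}$, which is less than $1$ for large $R$.

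\emph{Item 3.} Let $u$ be a non-zero bounded solution of the equation in \eqref{C1}, and define $y$ by \eqref{eq:corr}. Both are of class $C^1$. Suppose that $u(t_0)=0$ and $u'(t_0)\le0$. The function
\[
v(t)=\ell e^{tA}y(t_0)=\int_0^\infty h(t+r)\,u^+(t_0-r)\,dr,\qquad t\ge0,
\]
satisfies the inequality in \eqref{C3}, with $v(0)=0$ and $v'(0)=u'(t_0)\le0$. Thus $e^{\beta_1t}(v'+\beta_2v)$ is non-increasing and non-positive. It follows that $e^{\beta_2t}v$ is non-increasing, so $v\le0$. Hence $e^{tA}y(t_0)$ solves the fluid equation, and by uniqueness $u\le0$ after $t_0$.

This applies to the right end of any component of $\{u>0\}$ which ends before $0$. So $\{u>0\}$ is an interval. If it were empty or bounded below, $y$ would vanish near $-\infty$, and thus everywhere. Therefore $u>0$ on some $]-\infty,t_1]$, and there $\dot y=By$. Since $y$ is bounded, it lies in the sum of the generalised eigenspaces with $\re z\ge0$. By \eqref{C2} none of these eigenvalues is real. Then \eqref{eq:kill} gives $\int u(t+r)\nu(dr)=0$ for $t\le t_1-t_*$, which contradicts $u>0$. This proves \eqref{C1}. The equivalences follow from item 1 and Theorem \ref{thm:main}.
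\end{proof}

\section{Examples and a counterexample}\label{sec:examples}

In this section the heights are deterministic. Consider first $h(t)=K(t-1)e^{-t}$ with $K>0$, a refractory period followed by excitation. Then
\[
\int_0^\infty h(t)\cos(\omega t)\,dt=-\frac{2K\omega^2}{(1+\omega^2)^2}\le0 .
\]
By Proposition \ref{prop:freq} with $k=a_+h$, the process is exponentially ergodic for every $K$ and every non-decreasing Lipschitz $f$ with $f(0)>0$. Here $\int h^+=K/e$ is arbitrarily large.

Next let $h(t)=(a-bt)e^{-t}$, with $f$ as in Assumption \ref{ass:relu}. Condition \eqref{C3} holds with $\beta_1=\beta_2=1$, and \eqref{C2} says that $z^2-az+b>0$ for all $z\ge1$. Put
\[
b_*(a)=a-1\quad(a\le2),\qquad b_*(a)=a^2/4\quad(a\ge2).
\]
The process is exponentially ergodic if $b>b_*(a)$. It has no invariant probability with finite mean intensity if $b\le b_*(a)$, and it is not Harris recurrent if $b<b_*(a)$. This is a continuous-time counterpart of the phase diagram of \cite{cmm1}.

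The last example shows that, for general kernels, positive recurrence does not imply \eqref{C1}, even away from critical cases.

\begin{thm}\label{thm:counter}
Let $p\ge1$. There are $L\ge1$, distinct rates $\alpha_1,\dots,\alpha_L>0$ and a non-empty open set $\mathcal O\subset(\R\setminus\{0\})^L$ such that the following holds for every kernel $h(t)=\sum_ic_ie^{-\alpha_it}$ with $(c_i)\in\mathcal O$ and every $f$ satisfying Assumption \ref{ass:relu}.

1. The fluid equation has a solution with $|y(t)|\ge e^{\gamma_0t}$ for all $t\ge0$, where $\gamma_0>0$. In particular \eqref{C1} and \eqref{eq:ergodic} fail.

2. The cascade is positive Harris recurrent on $\R^L$, $\int|x|^p\,\pi(dx)<\infty$, and for some $C,\gamma>0$
\[
\|P_t(x,\cdot)-\pi\|_{TV}\le C\,V(x)\,e^{-\gamma t},\qquad x\in\R^L,\ t\ge0 .
\]
\end{thm}

The kernel approximates a sum of three fast oscillations whose frequencies satisfy $\omega_1=\omega_2+\omega_3$. On its own, the first mode grows slowly and the second decays slowly, while the third is strongly damped. The rectification couples the modes and transfers energy from the first to the second. The growing solutions are therefore unstable, and the Poisson noise drives the process away from them much faster than they grow.

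\appendix
\section{Proof of Theorem \ref{thm:counter}}\label{app}

The construction depends on a small parameter $\eta>0$, which is chosen last. Constants without the index $\eta$ do not depend on $\eta$, $h$ or $f$. A constant $C_\eta$ may depend on these and on $p$. A state is called \emph{large} if its norm exceeds a suitable $C_\eta$.

\subsection{A system of three waves}

For $z\in\C^3$ and $(\theta_2,\theta_3)$ in the torus $(\R/2\pi\mathbb Z)^2$, put $\theta_1=\theta_2+\theta_3$ and
\[
u_j=\re(z_je^{\ii\theta_j}),\qquad u=u_1+u_2+u_3,\qquad F_j(z)=\langle|u|e^{-\ii\theta_j}\rangle,
\]
where $\langle\cdot\rangle$ is the mean over the torus. The $F_j$ are Lipschitz and positively homogeneous. Consider
\begin{equation}\label{eq:waves}
\dot z_j=d_jz_j+b_jF_j(z),\qquad (d_j)=\Big(\frac{\eta}{100},-\frac{\eta}{100},-1\Big),\quad (b_j)=(\ii+\eta,\ \ii+\eta,\ \ii).
\end{equation}
Let $Z_j$ be the set of $z$ whose only non-zero coordinate is $z_j$, and define
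\[
\rho=(|z_1|^2+|z_2|^2)^{1/2},\qquad \Lambda=\frac{|z_2|^2-|z_3|^2}{\rho^2}\le1 .
\]
Then $\Lambda=0$ on $Z_1$, and $\{\Lambda=1\}=Z_2$.

\begin{lemma}\label{lem:waves}
(a) Along \eqref{eq:waves}, $\dot\rho=\eta\,\Theta(z)\rho$. The function $\Theta$ is continuous on $\{\rho>0\}$, homogeneous of degree $0$ and independent of $\eta$. It satisfies $|\Theta|\le0.42$, and equals $1/100$ on $Z_1$ and $-1/100$ on $Z_2$.

(b) $|F_3|\le\rho/\sqrt2$.

(c) Let $\eta=0$. The points of $Z_1\cup Z_2$ are fixed. From every other point with $\rho>0$, we have $\Lambda(z(1))>\Lambda(z(0))$.
\end{lemma}

\begin{proof}
The function $|\cos|$ has only even harmonics, so all $F_j$ vanish on $Z_1\cup Z_2\cup Z_3$. With $v=u_1+u_2$ this gives $|F_3|\le\langle|v|\rangle\le\langle v^2\rangle^{1/2}=\rho/\sqrt2$, which is (b).

For $k=2,3$, the function $|u|\,\partial u/\partial\theta_k$ is a derivative and has mean zero. With $J_j=\re(\ii\bar z_jF_j)$ this reads
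\begin{equation}\label{eq:MR}
J_1+J_2=J_1+J_3=0 .
\end{equation}
These are the relations of \cite{mr}. They give
\[
\rho\dot\rho=\eta\Big(\frac{|z_1|^2-|z_2|^2}{100}+\langle|u|v\rangle\Big).
\]
The shift $\theta_2\mapsto\theta_2+\pi$ changes $v$ into $-v$ and fixes $u_3$. Hence
\[
\langle|u|v\rangle=\tfrac12\big\langle(|u_3+v|-|u_3-v|)\,v\big\rangle=\big\langle\sgn(u_3)\,|v|\min(|u_3|,|v|)\big\rangle .
\]
Its modulus is at most $\max_\pm\langle v^21_{\{\pm u_3>0\}}\rangle$. The mean of $v^2$ over $\theta_2$ is $\frac12|z_1e^{\ii\theta_3}+z_2|^2$. Integrating over a half-circle in $\theta_3$, we get
\[
|\langle|u|v\rangle|\le\frac{\rho^2}4+\frac{|z_1z_2|}{\pi}\le0.41\rho^2 .
\]
This proves (a).

If $\eta=0$, then $\rho$ is constant and $\rho^2\dot\Lambda=2|z_3|^2$, by \eqref{eq:MR}. If $\Lambda(z(1))=\Lambda(z(0))$, then $z_3=0$ on $[0,1]$, and so
\[
0=F_3(z_1,z_2,0)=\tfrac2\pi\big\langle|z_1e^{\ii\theta_3}+z_2|\,e^{-\ii\theta_3}\big\rangle .
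\]
When $z_1z_2\ne0$, the modulus is a strictly increasing function of $\cos(\theta_3+\arg(z_1/z_2))$, and this Fourier coefficient is not zero. Thus $z_1z_2=0$, which proves (c).
\end{proof}

\subsection{The kernel and an enlarged process}

Let $\omega_2=\omega$, $\omega_3=\sqrt2\,\omega$, $\omega_1=\omega_2+\omega_3$ and $\mu_j=d_j-b_j/2+\ii\omega_j$. Note that $\re\mu_j\le-0.49\eta$. Consider
\begin{equation}\label{eq:osc}
\dot z_j=\mu_jz_j+2b_ju^+,\qquad u=\re(z_1+z_2+z_3).
\end{equation}
In the rotating coordinates $\zeta_j=e^{-\ii\omega_jt}z_j$ this becomes
\begin{equation}\label{eq:rot}
\dot\zeta_j=(d_j-b_j/2)\zeta_j+2b_je^{-\ii\omega_jt}u^+ .
\end{equation}
The solutions with $|\zeta(0)|\le1$ are Lipschitz on $[0,1]$, uniformly in $\omega$. As $\omega\to\infty$, the curve $(\omega_2t,\omega_3t)$ equidistributes on the torus over every time interval. Moreover $2\langle u^+e^{-\ii\theta_j}\rangle=z_j/2+F_j(z)$. Hence every limit point of these solutions solves \eqref{eq:waves}, and by compactness the convergence is uniform in the initial condition. Fix $\omega\ge1/\eta$ so large that the error on $[0,1]$ is at most $\eta^4|\zeta(0)|$.

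Equation \eqref{eq:osc} is the fluid equation for the kernel $h_0(t)=\sum_j\re(2b_je^{\mu_jt})$. Put $\sigma=0.48\eta$ and
\[
\|g\|_\sigma^2=\int_0^\infty e^{2\sigma t}\big(g(t)^2+g'(t)^2\big)\,dt .
\]
The function $e^{0.485\eta t}h_0'(t)$ is continuous and vanishes at infinity. By Weierstrass' theorem it is a uniform limit of polynomials in $e^{-t}$ without constant term. Integrating from $t$ to $\infty$, we find $L$ and $h(t)=\sum_{i=1}^Lc_ie^{-\alpha_it}$, with $\alpha_i=i+0.485\eta$, such that
\begin{equation}\label{eq:close}
\|h-h_0\|_\sigma<\eta^4 .
\end{equation}
Let $\mathcal O$ be the set of vectors with non-zero coordinates for which \eqref{eq:close} holds. It is open and non-empty. Fix one of its elements, and let $(A,\ell,m)$ be the corresponding cascade on $H=\R^L$.

We represent the error $h-h_0$ on the space $\R^L\times\C^3$ by
\[
A'=\mathrm{diag}(A,\mu_1,\mu_2,\mu_3),\qquad m'=(m,2b),\qquad \ell'(x,z)=\ell x-\re(z_1+z_2+z_3).
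\]
Give this space the Hilbert norm $\|x'\|=\|t\mapsto\ell'e^{tA'}x'\|_\sigma$. It is a norm because the exponents $-\alpha_i,\mu_j,\bar\mu_j$ are distinct. We have
\[
|\ell'x'|\le\|x'\|,\qquad \|e^{tA'}x'\|\le e^{-\sigma t}\|x'\|,\qquad \|m'\|\le\eta^4 .
\]
Let $Y$ be the process of the form \eqref{eq:gen} with states $y=(z,x')$ and data
\[
\mathbf A=\mathrm{diag}(\mu_1,\mu_2,\mu_3,A'),\qquad \mathbf m=(2b,m'),\qquad \boldsymbol\ell y=\re(z_1+z_2+z_3)+\ell'x' .
\]
Its kernel is $h$. If $Y_0$ has the form $(z,(x,z))$, then so has $Y_t$ for all $t$, and the component of $Y$ in $\R^L$ is the cascade $X$.

Write $|y|^2=|z|^2+\|x'\|^2$. Then $\|e^{t\mathbf A}\|\le1$ and $|\mathbf m|+|\boldsymbol\ell|\le C$. So the time-one map $\Psi$ of the fluid equation of $Y$ is $C$-Lipschitz. That equation has the form \eqref{eq:rot} with $u=\boldsymbol\ell y$. If $z^\circ$ solves \eqref{eq:waves} with $z^\circ(0)=z(0)$, Gronwall's inequality gives
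\begin{equation}\label{eq:avg}
\begin{aligned}
\sup_{t\le1}|\zeta(t)-z^\circ(t)|&\le C\big(\eta^4|y(0)|+\|x'(0)\|\big),\\
\|x'(1)\|&\le e^{-\sigma}\|x'(0)\|+C\eta^4|y(0)| .
\end{aligned}
\end{equation}
By variation of constants, the isometry for the compensated counting process, and Gronwall's inequality,
\begin{equation}\label{eq:noise}
E_y|Y_1-\Psi y|^2\le C|y|\qquad\text{for large }y .
\end{equation}

\subsection{Instability of the first mode}

For $w=(w_1,w_2,w_3,w')$ put
\[
Q(w)=|w_2|^2-|w_1|^2-|w_3|^2-K_0\|w'\|^2,\qquad U=\{y\ne0:\ |z_2|+|z_3|+\|x'\|\le\varepsilon|z_1|\}.
\]
For $0\le a\le1/2$, let $\Psi_a$ be the time-one map obtained when $u^+$ in the fluid equation is multiplied by
\begin{equation}\label{eq:control}
1+a\cos(\omega_2t)\,1_{[1-t_0,1]}(t).
\end{equation}

\begin{lemma}\label{lem:cone}
There are $K_0,c,\varepsilon>0$, $t_0\in\,]0,1[$ and $\lambda>1$ such that, for $\eta\le\varepsilon$ and $y,\tilde y\in U$,
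\begin{gather}
Q(\Psi y-\Psi\tilde y)\ge\lambda\,Q(y-\tilde y)+c|y-\tilde y|^2,\label{eq:cone}\\
Q(\Psi_ay-\Psi y)\ge c\,a^2|y|^2,\qquad |\Psi_ay-\Psi y|\le Ca|y| .\label{eq:kick}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $\sgn\cos\theta=\frac4\pi(\cos\theta-\frac13\cos3\theta+\cdots)$. For $\eta=0$, the linearisation of \eqref{eq:waves} at a point of $Z_1$ with $\arg z_1=\psi$ is therefore
\begin{equation}\label{eq:lin}
\dot w_1=0,\qquad \dot w_2=\frac{\ii e^{\ii\psi}}{\pi}\bar w_3,\qquad \dot w_3=-w_3+\frac{\ii e^{\ii\psi}}{\pi}\bar w_2 .
\end{equation}
Let $\Pi_\psi$ be its time-one map, and $Q_0=|w_2|^2-|w_1|^2-|w_3|^2$. Along \eqref{eq:lin} we have $\dot Q_0=2|w_3|^2$, and $w_3\equiv0$ forces $w_2\equiv0$. By compactness, $Q_0(\Pi_\psi w)-Q_0(w)\ge2c_0(|w_2|^2+|w_3|^2)$ for some $c_0>0$. With $\lambda=1+c_0$ this gives
\begin{equation}\label{eq:lincone}
Q_0(\Pi_\psi w)\ge\lambda Q_0(w)+c_0|w|^2,\qquad w\in\C^3 .
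\end{equation}

By homogeneity and symmetry we may assume $|y|=1\ge|\tilde y|$. Let $\psi$ be the argument of the first coordinate of $y$. Write $w=(w^z,w')=y-\tilde y$, and let $\hat w=(\hat w^z,\hat w')$ be $\Psi y-\Psi\tilde y$ in rotating coordinates. The rotation does not affect $Q$. Clearly $\|\hat w'\|\le\|w'\|+C\eta^4|w|$. We claim that
\begin{equation}\label{eq:C1close}
|\hat w^z-\Pi_\psi w^z|\le C\|w'\|+o(|w|)\qquad\text{uniformly as }\varepsilon\to0 .
\end{equation}
Take any sequence of data with $\eta\le\varepsilon\to0$, so that $\omega\to\infty$. After extraction, $|w|$ converges and the $z$-components of $y$ and $\tilde y$ converge, the first to some $z^*\in Z_1$. By \eqref{eq:avg}, both solutions become constant in rotating coordinates. If $\lim|w|>0$, the claim follows because $\Pi_\psi$ is the identity on the first axis.

Suppose that $|w|\to0$. Then both outputs $u$ and $\tilde u$ are uniformly within $o(1)$ of $u^*(t)=\re(z_1^*e^{\ii\omega_1t})$. Write $u^+-\tilde u^+=\chi\,(u-\tilde u)$ with $0\le\chi\le1$, taking $\chi=1_{\{u>0\}}$ where $u=\tilde u$. Then $\int_0^1|\chi-1_{\{u^*>0\}}|\,dt\to0$. By \eqref{eq:rot}, the difference $\zeta-\tilde\zeta$ solves a linear equation with bounded coefficients and a forcing term bounded by $C(\|w'\|+\eta^4|w|)$. By equidistribution, the integrals of its coefficients over each time interval converge to those of \eqref{eq:lin}. So its fundamental matrix converges to that of \eqref{eq:lin}, and \eqref{eq:C1close} follows.

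From \eqref{eq:lincone}, \eqref{eq:C1close} and Young's inequality,
\[
Q(\hat w)\ge\lambda Q_0(w^z)+\frac{c_0}2|w^z|^2-(C+K_0)\|w'\|^2-(1+K_0)\,o(|w|^2).
\]
Choose $K_0$ with $c_0K_0\ge C+c_0/2$, and then $\varepsilon$ small. This proves \eqref{eq:cone}.

The solutions defining $\Psi_ay$ and $\Psi y$ agree until time $1-t_0$, and differ by at most $Cat_0|y|$ afterwards. At time $1$ their $x'$-components thus differ by at most $C\eta^4a|y|$, and their $\zeta_j$-components differ by
\[
2b_ja\int_{1-t_0}^1e^{-\ii\omega_jt}\cos(\omega_2t)\,u^+(t)\,dt+O(at_0^2|y|).
\]
As $\varepsilon\to0$, the modulus of the main term, divided by $at_0|y|$, tends to
\[
2\big|\big\langle e^{-\ii\theta_j}\cos\theta_2\,\cos^+(\theta_1+\psi)\big\rangle\big| .
\]
For $j=1,2,3$ this equals $0$, $1/\pi$ and $1/4$. Since $1/\pi>1/4$, we obtain \eqref{eq:kick} by choosing first $t_0$ and then $\varepsilon$ small.
\end{proof}

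We decrease $\varepsilon$ so that two more properties hold. First, $Q(y)\le-|y|^2/2$ on $U$. Second, for $\eta\le\varepsilon$, we have $\Theta\ge1/150$ during $[0,1]$ along any solution of \eqref{eq:waves} started from the $z$-component of a point of $U$.

\subsection{Pseudo-orbits}

A step from $y_n$ to $y_{n+1}$ is \emph{good} if $|y_{n+1}-\Psi y_n|\le\eta^4|y_n|$. A \emph{pseudo-orbit} is a sequence all of whose steps are good. Put
\[
q(y)=\max(|z_3|,\eta^{-2}\|x'\|),\qquad S=\max(\rho,q),\qquad \cC_k=\{\rho>0,\ q\le k\rho\},\quad k=1,2 .
\]
We have $|y|\le2S(y)\le C_\eta|y|$, and $S=\rho\le|y|$ on $\cC_1$. By \eqref{eq:avg}, after a good step the $z$-component equals, up to phases, $z^\circ(1)+O(\eta^2S)$. By Lemma \ref{lem:waves}, the flow \eqref{eq:waves} multiplies $\rho$ by a factor between $e^{-0.42\eta}$ and $e^{0.42\eta}$ in unit time, and for small $\eta$
\[
|z_3^\circ(1)|\le e^{-1}|z_3|+(1-e^{-1})e^{0.42\eta}\rho/\sqrt2\le0.9S .
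\]
For small $\eta$, every pseudo-orbit therefore satisfies
\begin{equation}\label{eq:pseudo}
q_{n+1}\le e^{-0.45\eta}S_n,\qquad S_{n+1}\le e^\eta S_n,\qquad \rho_{n+1}\ge e^{-0.45\eta}\rho_n\ \text{ if }y_n\in\cC_2 .
\end{equation}
It follows that a pseudo-orbit never leaves $\cC_1$ or $\cC_2$ once it has entered. As long as it has not entered $\cC_1$, each step multiplies $S$ by at most $e^{-0.45\eta}$.

\begin{lemma}\label{lem:layers}
Let $\varepsilon_1>0$. For every sufficiently small $\delta>0$ there is $n_0$ such that the following holds for small $\eta$. A pseudo-orbit in $\cC_2$ can move only forwards through the four layers
\[
\{\Lambda<-\delta\},\qquad\{-\delta\le\Lambda<\delta\},\qquad\{\delta\le\Lambda<1-\delta\},\qquad\{\Lambda\ge1-\delta\}.
\]
It spends at most $n_0$ steps in the first and third. If $y_n$ and $y_{n+1}$ both lie in the second, then $|z_2|+|z_3|\le\varepsilon_1|z_1|$ at $y_n$.
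\end{lemma}

\begin{proof}
On $\cC_2$, the point $z/\rho$ lies in the compact set $\{\rho=1,\ |z_3|\le2\}$. On this set let $g(z)$ be the increment of $\Lambda$ in unit time under \eqref{eq:waves} with $\eta=0$. Then $\Lambda_{n+1}=\Lambda_n+g(z_n/\rho_n)+O(\eta)$. By Lemma \ref{lem:waves}(c), $g$ is continuous, non-negative, and vanishes only on $Z_1\cup Z_2$.

For each level $l\in\{-\delta,\delta,1-\delta\}$, the minimum of $\Lambda+g$ on $\{\Lambda\ge l\}$ is therefore larger than $l$. This proves the first assertion. The second holds because $g$ has a positive minimum on $\{\Lambda\le-\delta\}\cup\{\delta\le\Lambda\le1-\delta\}$. Finally, $g$ has a positive minimum $c_1$ on $\{\Lambda\le1/2,\ |z_2|+|z_3|\ge\varepsilon_1|z_1|\}$. The last assertion follows if $\delta<c_1/3$.
\end{proof}

Apply the lemma with $\varepsilon_1=\varepsilon/2$. Take $\delta$ so small that, for small $\eta$, the solutions of \eqref{eq:waves} started in $\{\Lambda\ge1-\delta\}$ satisfy $\Theta\le-1/150$ and $|z_2|\ge\rho(0)/2$ during $[0,1]$. Define
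\[
\cT=\cC_2\cap\{\Lambda\ge1-\delta\},\qquad U'=\cC_1\cap\big\{|z_2|+|z_3|\le\min(\varepsilon/2,\sqrt\delta)\,|z_1|\big\}.
\]
For small $\eta$ we have $U'\subset U$, and good steps satisfy
\begin{equation}\label{eq:rates}
\rho_{n+1}\ge e^{\eta/200}\rho_n\ \text{ if }y_n\in U\cap\cC_2,\qquad \rho_{n+1}\le e^{-\eta/200}\rho_n\ \text{ if }y_n\in\cT .
\end{equation}
A second application of the lemma, with $\varepsilon_1=\min(\varepsilon/2,\sqrt\delta)$ and a level smaller than $\delta$, gives the following description.
\begin{equation}\label{eq:itinerary}
\parbox{0.85\textwidth}{Once in $\cC_1$, a pseudo-orbit makes at most $C$ steps, then has one sojourn in $U'$ (possibly empty or infinite), then makes at most $C$ further steps, and then stays in $\cT$.}
\end{equation}

Let $\Gamma$ be the set of $y$ such that $\Psi^ny\in U\cap\cC_2$ for all $n\ge0$. Then $\Psi\Gamma\subset\Gamma$.

\begin{lemma}\label{lem:disc}
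For every $y\in U'$ there is $\tilde y\in\Gamma$ which differs from $y$ at most in the coordinate $z_2$.
\end{lemma}

\begin{proof}
Let $z_2$ range over a closed disc centred at $0$, keeping the other coordinates of $y$ fixed. All the resulting points lie in $\cC_2$ and satisfy $\Lambda\ge-|z_3|^2/|z_1|^2\ge-\delta$. If the disc is large enough, the boundary points lie in $\cT$. Their orbits stay in $\cT$, and by \eqref{eq:avg} their second coordinate does not vanish at any real time $t\ge0$.

The map $z_2\mapsto z_2(t)$ is the identity for $t=0$. By homotopy invariance of the degree, it has a zero in the disc for every $t=n\in\N$. The corresponding orbit has $\Lambda\le0$ at time $n$. By the first application of Lemma \ref{lem:layers}, it lies in the second layer up to time $n$, and hence in $U$ up to time $n-1$. Any limit point of these initial conditions as $n\to\infty$ belongs to $\Gamma$.
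\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{thm:counter}]
Let $\gamma_0=\eta/200$. Subtracting $\gamma_0$ times the identity from the matrix of a system multiplies both its kernel and its fluid solutions by $e^{-\gamma_0t}$. The set $\Gamma$ is not empty, and its orbits grow at least like $e^{\gamma_0n}$, by \eqref{eq:rates}. By Proposition \ref{prop:drift} and Remark \ref{rem:general}, \eqref{C1} fails for the kernel $e^{-\gamma_0t}h(t)$. Hence assertion (b) of that proposition fails for the flow $e^{-\gamma_0t}\Phi_t$, where $\Phi_t$ is the fluid flow of the cascade.

Suppose that each unit vector $x$ had a time at which $e^{-\gamma_0t}|\Phi_tx|<1/2$. By compactness these times could be chosen bounded, and by homogeneity (b) would follow. So some unit vector satisfies $|\Phi_t(2x)|\ge e^{\gamma_0t}$ for all $t\ge0$.
\end{proof}

\subsection{Escape from the first mode}

The next lemma is a quantitative version of the principle that noise prevents convergence to an unstable set, see \cite{pemantle}. What matters here is that the rate does not depend on $\eta$. By \eqref{eq:noise},
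\begin{equation}\label{eq:bad}
P_y(\text{the first step is not good})\le C_\eta/S(y)\qquad\text{for large }y .
\end{equation}

\begin{lemma}\label{lem:escape}
There is $r<1$ such that, for small $\eta$ and all $n\ge1$,
\[
P_y\big(\text{the first $n$ steps are good and }Y_0,\dots,Y_{n-1}\text{ are large points of }U'\big)\le C\,S(y)\,r^n .
\]
\end{lemma}

\begin{proof}
Define
\[
D(y)=\sup_{\tilde y\in\Gamma}Q(y-\tilde y),\qquad \Delta=D/S,\qquad W=1/\max(\Delta,K_1),
\]
where $K_1$ is chosen below. The function $D$ is lower semicontinuous. Since $Q(\tilde y)\le-|\tilde y|^2/2$ on $\Gamma$, we have $D(y)\le C|y|^2$, and so $\Delta\le CS$. Let $y\in U'$ be large, let $\Xi=Y_1-\Psi y$, and let $\mathcal G$ be the event that the first step is good. We shall show that
\begin{equation}\label{eq:W}
E_y[W(Y_1);\mathcal G]\le r^2W(y)
\end{equation}
for some $r<1$ independent of $\eta$. On the event in the lemma, $1/W(Y_n)\le Ce^{\eta n}S(y)$. Iterating \eqref{eq:W} then proves the lemma, as soon as $e^\eta\le1/r$.

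\emph{Case $\Delta(y)\ge K_1$.} By \eqref{eq:cone}, the Lipschitz property of $\Psi$ and Young's inequality,
\[
Q(Y_1-\Psi\tilde y)\ge\lambda Q(y-\tilde y)-C|\Xi|^2\qquad\text{for all }\tilde y\in\Gamma .
\]
Hence $D(Y_1)\ge\lambda D(y)-C|\Xi|^2$. On $\mathcal G$ we have $S(Y_1)\le e^\eta S(y)\le\lambda^{1/4}S(y)$ for small $\eta$. By \eqref{eq:noise} and Markov's inequality,
\[
P_y\big(\mathcal G,\ \Delta(Y_1)<\lambda^{1/2}\Delta(y)\big)\le C/\Delta(y).
\]
Thus $E_y[W(Y_1);\mathcal G]\le(\lambda^{-1/2}+C/K_1)W(y)$. Fix $K_1$ so that this factor is less than $1$.

\emph{Case $\Delta(y)<K_1$.} Take $\tilde y$ from Lemma \ref{lem:disc} and put $w=\Psi y-\Psi\tilde y$. Since $Q(y-\tilde y)\ge0$, \eqref{eq:cone} gives $Q(w)\ge c|w|^2$. Let $a=K_2|y|^{-1/2}$ and $v=\Psi_ay-\Psi y$. Then
\[
\max\big(Q(w),Q(w+v)\big)\ge c\big(|w|^2+a^2|y|^2\big).
\]
Indeed, if $|w|$ is less than a small multiple of $a|y|$, this follows for $w+v$ from \eqref{eq:kick}. Otherwise it holds for $w$.

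Let $a'=0$ if the maximum is attained at $w$, and $a'=a$ otherwise. Let $\tilde P$ be the law on $[0,1]$ of the process whose intensity is multiplied by \eqref{eq:control} with parameter $a'$. As in \eqref{eq:noise}, $\tilde E|Y_1-\Psi_{a'}y|^2\le C|y|$, with $C$ independent of $K_2$. By Young's inequality,
\[
D(Y_1)\ge Q(Y_1-\Psi\tilde y)\ge cK_2^2|y|-C|Y_1-\Psi_{a'}y|^2 .
\]
We can therefore fix $K_2$ so that the event $\mathcal B=\{D(Y_1)\ge4K_1S(y)\}$ has $\tilde P(\mathcal B)\ge1/2$.

By Girsanov's formula and the bound $(1+x)\log(1+x)-x\le x^2$, the relative entropy of $\tilde P$ with respect to $P_y$ is at most
\[
a^2\,\tilde E\int_0^1f(\boldsymbol\ell Y_t)\,dt\le CK_2^2 .
\]
The entropy inequality gives $\tilde P(\mathcal B)\log(1/P_y(\mathcal B))\le CK_2^2+\log2$. So $P_y(\mathcal B)\ge2p_0$ for a constant $p_0>0$. By \eqref{eq:bad}, $P_y(\mathcal B\cap\mathcal G)\ge p_0$ for large $y$. On this event $\Delta(Y_1)\ge2K_1$. Hence $E_y[W(Y_1);\mathcal G]\le(1-p_0/2)W(y)$, and \eqref{eq:W} is proved.
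\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of item 2 of Theorem \ref{thm:counter}]
Let $k=p+1$ and $K_3=2/\log(1/r)$. We now fix $\eta$, small enough for all the above and such that $kK_3\eta\le1/16$. Let $R=S(y)$ be large and $n_1=\lceil K_3\log R\rceil$. Let $\tau$ be the first integer $n\ge1$ at which one of the following occurs:
\begin{enumerate}
\item[(i)] $S(Y_n)\le\sqrt R$;
\item[(ii)] the $n$-th step is not good;
\item[(iii)] the last $n_1$ steps were good and all started in $U'$.
\end{enumerate}
By \eqref{eq:pseudo}, \eqref{eq:rates} and \eqref{eq:itinerary}, at most $n_1+C$ of the good steps up to time $\tau$ fail to multiply $S$ by $e^{-\eta/200}$ or less, and each of these multiplies it by at most $e^\eta$. Therefore
\begin{equation}\label{eq:tau}
\tau\le C_\eta\log R,\qquad S(Y_n)\le CR^{1+K_3\eta}\quad\text{for }n<\tau .
\end{equation}
The second bound also holds for $n=\tau$ unless (ii) occurs.

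By Lemma \ref{lem:escape} and the Markov property, (iii) occurs at time $\tau$ with probability at most $C_\eta R^{-1+K_3\eta}\log R$. By \eqref{eq:bad}, each step up to time $\tau$ fails to be good with conditional probability at most $C_\eta R^{-1/2}$. We bound the contribution of such a step by the Cauchy--Schwarz inequality and the last assertion of Lemma \ref{lem:basic}. For large $R$ this gives
\[
E_yS(Y_\tau)^k\le R^{k/2}+C_\eta R^{k+1/16}\big(R^{-1/4}+R^{-1+K_3\eta}\big)\log R\le R^{k-1/8}.
\]
By \eqref{eq:tau} there is $\beta=\beta_\eta>0$ with $e^{\beta\tau}\le R^{1/16}$. Hence, for some $R_0=R_0(\eta,h,f)\ge1$,
\[
E_y\Big[\sum_{n<\tau}e^{\beta n}S(Y_n)^p+e^{\beta\tau}S(Y_\tau)^k\Big]\le S(y)^k\qquad\text{whenever }S(y)>R_0 .
\]
Let $\tau_0$ be the first $n\ge0$ with $S(Y_n)\le R_0$. Iterating with the strong Markov property, we obtain
\begin{equation}\label{eq:return}
E_y\sum_{n<\tau_0}e^{\beta n}S(Y_n)^p\le S(y)^k .
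\end{equation}

Now start $Y$ from $(0,(x,0))$, so that its component in $\R^L$ is $X$. We have $|X_n|\le C_\eta S(Y_n)$. Thus $X_{\tau_0}$ belongs to a fixed closed ball $K$. Let $\tau_K\le\tau_0$ be the first $n\ge0$ with $X_n\in K$, and put
\[
W_*(x)=E_x\sum_{n\le\tau_K}e^{\beta n}V(X_n)^p .
\]
By \eqref{eq:return}, $V^p\le W_*\le C_\eta V^k$. Outside $K$ we have $W_*=V^p+e^\beta P_1W_*$, and on $K$ the function $P_1W_*$ is bounded. So $P_1W_*\le e^{-\beta}W_*+C_\eta$, and Corollary \ref{cor:harris} applies. It gives positive Harris recurrence, $\pi(V^p)<\infty$ and
\[
\|P_t(x,\cdot)-\pi\|_{TV}\le C_\eta V(x)^ke^{-\gamma't}
\]
for some $\gamma'>0$. The left side is at most $2$, so taking $k$-th roots completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Baeumer and Kresin(2026)]{bk}
Baeumer, B. and Kresin, C. (2026). Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

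\bibitem[Bena\"im et al.(2015)]{benaim}
Bena\"im, M., Le Borgne, S., Malrieu, F. and Zitt, P.-A. (2015). Qualitative properties of certain piecewise deterministic Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51, 1040--1075.

\bibitem[Bramson(1999)]{bramson}
Bramson, M. (1999). A stable queueing network with unstable fluid model. \emph{Ann. Appl. Probab.} 9, 818--853.

\bibitem[Br\'emaud and Massouli\'e(1996)]{bm}
Br\'emaud, P. and Massouli\'e, L. (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1563--1588.

\bibitem[Chan and Tong(1985)]{ct}
Chan, K. S. and Tong, H. (1985). On the use of the deterministic Lyapunov function for the ergodicity of stochastic difference equations. \emph{Adv. Appl. Probab.} 17, 666--678.

\bibitem[Clinet(2020)]{clinet}
Clinet, S. (2020). Quasi-likelihood analysis for marked point processes and application to marked Hawkes processes. arXiv:2001.11624.

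\bibitem[Costa et al.(2020)]{cgmt}
Costa, M., Graham, C., Marsalle, L. and Tran, V. C. (2020). Renewal in Hawkes processes with self-excitation and inhibition. \emph{Adv. Appl. Probab.} 52, 879--915.

\bibitem[Costa, Maillard and Muraro(2023)]{cmm1}
Costa, M., Maillard, P. and Muraro, A. (2023). (Almost) complete characterization of stability of a discrete-time Hawkes process with inhibition and memory of length two. arXiv:2305.08498.

\bibitem[Costa, Maillard and Muraro(2024)]{cmm2}
Costa, M., Maillard, P. and Muraro, A. (2024). Stability of discrete-time Hawkes process with inhibition: towards a general condition. arXiv:2409.01660.

\bibitem[Dai(1995)]{dai}
Dai, J. G. (1995). On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} 5, 49--77.

\bibitem[Duarte, L\"ocherbach and Ost(2016)]{dlo}
Duarte, A., L\"ocherbach, E. and Ost, G. (2016). Stability, convergence to equilibrium and simulation of non-linear Hawkes processes with memory kernels given by the sum of Erlang kernels. arXiv:1610.03300.

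\bibitem[Goldstein(1979)]{goldstein}
Goldstein, S. (1979). Maximal coupling. \emph{Z. Wahrsch. verw. Gebiete} 46, 193--204.

\bibitem[Gy\H{o}ri and Ladas(1991)]{gl}
Gy\H{o}ri, I. and Ladas, G. (1991). \emph{Oscillation Theory of Delay Differential Equations}. Oxford University Press.

\bibitem[Hairer and Mattingly(2011)]{hm}
Hairer, M. and Mattingly, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Progr. Probab. 63, 109--117. Birkh\"auser.

\bibitem[Hawkes(1971)]{hawkes}
Hawkes, A. G. (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58, 83--90.

\bibitem[Manley and Rowe(1956)]{mr}
Manley, J. M. and Rowe, H. E. (1956). Some general properties of nonlinear elements. Part I: General energy relations. \emph{Proc. IRE} 44, 904--913.

\bibitem[Pemantle(1990)]{pemantle}
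Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18, 698--712.

\bibitem[Raad(2019)]{raad}
Raad, M. B. (2019). Renewal time points for Hawkes processes. arXiv:1906.02036.

\bibitem[Raad and L\"ocherbach(2020)]{rl}
Raad, M. B. and L\"ocherbach, E. (2020). Stability for Hawkes processes with inhibition. \emph{Electron. Commun. Probab.} 25, no. 33.

\bibitem[Robert and Vignoud(2024)]{rv}
Robert, P. and Vignoud, G. (2024). A Palm space approach to non-linear Hawkes processes. \emph{Electron. J. Probab.} 29, no. 2.

\bibitem[Zames(1966)]{zames}
Zames, G. (1966). On the input-output stability of time-varying nonlinear feedback systems, Part II. \emph{IEEE Trans. Automat. Control} 11, 465--476.

\end{thebibliography}
\end{document}
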